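\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mark}{\mathtt{Mark}}
\newcommand{\DetBalMark}{\mathtt{DetBalMark}}
\newcommand{\Resp}{\mathtt{Resp}}
\newcommand{\LinRel}{\mathtt{LinRel}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf Black Boxing Markov Processes Beyond Steady States}\\[0.3cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
The known black box functors for open Markov processes record only steady states. We construct a symmetric monoidal dagger functor that records the whole time-dependent behavior at the terminals, without assuming detailed balance. We determine exactly when two processes have the same behavior, and exactly which behaviors occur. We then ask which behaviors come from detailed balanced processes. The symmetry and positivity conditions suggested by circuit theory are insufficient even for two terminals. We describe these behaviors, up to the boundary of a convex cone, by linear inequalities arising from monotone maps. Finally we prove that no effective criterion exists: it is undecidable whether an open Markov process with rational rate constants has the same behavior as a detailed balanced one, even for a fixed number of terminals.
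\end{abstract}

\section{Introduction}

Imagine a population hopping at random among finitely many states, of which we can reach only a few, the `terminals'. We may control the populations at the terminals and measure the resulting flows. If we hold the populations fixed and wait, we learn how much of what enters at one terminal leaves at another. If we vary them in time, we also learn how long the journey takes. `Black boxing' means keeping such data and forgetting the hidden states that produce it.

Baez, Fong and Pollard \cite{BFP} made the first kind of experiment into a functor. They treated `Markov processes', meaning continuous-time Markov chains on finite sets, that obey detailed balance. By comparing these with circuits of resistors, they showed that the steady state behavior is a Lagrangian relation, and that it can be computed piece by piece. Baez and Pollard \cite{BP} removed the hypothesis of detailed balance from the construction of the functor, and Baez and Courser \cite{BC} showed that it is compatible with coarse-graining. All these functors see only steady states.

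Here we treat the second kind of experiment. The analogy with circuits survives, provided that each node is joined to the ground by a capacitor:

\begin{center}
\begin{tabular}{|c|c|}\hline
\bf Circuits & \bf Detailed balanced Markov processes\\ \hline
Potential & Population divided by its equilibrium value\\ \hline
Conductance & Equilibrium flow along an edge\\ \hline
Capacitance to ground & Equilibrium population\\ \hline
\end{tabular}
\end{center}

\noindent
Once we have a functor, we can ask what it forgets and what its image is. For arbitrary processes we answer both questions completely. For detailed balanced processes, the second question asks whether a given black box could conceal a system in thermodynamic equilibrium. In steady state, the Lagrangian condition settles this. Our main result is that in time, no algorithm settles it.

Describing hidden states by a memory kernel is an old idea. The closest treatment we know is that of Franco, Kepka and Vel\'azquez \cite{FKV}. They prove a density theorem for the kernels of general processes, and derive from detailed balance a condition of complete monotonicity, which is necessary but not sufficient. Related questions of thermodynamic realizability are studied in \cite{Aznagulov}. Our results on arbitrary processes adapt known tools: Fong's decorated corelations \cite{Fong2}, an argument of Sokolova and Woracek on weighted automata \cite{SW}, and O'Cinneide's theorem on absorption times \cite{OC}.

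The results on detailed balance need more. Encoding Post's correspondence problem by products of matrices is standard in the study of probabilistic automata \cite{Rote} and of invariants of linear systems \cite{LOPW}. There one is given several matrices, which may be applied in any order. Our task is to hide such a system inside a \emph{single symmetric} nonnegative matrix of unknown size. When the size is bounded in advance, realization problems are decidable; see \cite{Liu} for the complexity of a problem of that kind.

Section \ref{sec:overview} states the results, and Section \ref{sec:open} fixes notation. Section \ref{sec:black} constructs the functor. Sections \ref{sec:kernel} and \ref{sec:image} find what it forgets and what its image is. Section \ref{sec:balance} turns to detailed balance, Section \ref{sec:geometry} derives the inequalities that it imposes, and Section \ref{sec:undecidable} proves undecidability. Section \ref{sec:conclusions} says what remains open. Appendix \ref{sec:post} supplies the form of Post's problem that we use.

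\section{Overview}\label{sec:overview}

The constructions fit into this diagram:
\[
\xymatrix{\DetBalMark \ar[r]\ar[d]_{\square} & \Mark \ar[d]^{\boxdot}\\ \LinRel & \Resp \ar@{-->}[l]^{s=0}}
\]
The morphisms of $\Mark$ are open Markov processes, those of $\DetBalMark$ are detailed balanced ones, and $\square$ is the steady state functor of \cite{BFP}. A morphism of $\Resp$ is a `response': a matrix of rational functions of a Laplace variable $s$, indexed by the terminals. The dashed arrow is defined on the responses of detailed balanced processes, and there it makes the square commute.

\begin{thm}\label{thm:main}
Time-dependent black boxing is a symmetric monoidal dagger functor $\boxdot\maps\Mark\to\Resp$, which determines $\square$ on detailed balanced processes. Moreover:
\begin{enumerate}
\item Two processes have the same response if and only if a third process maps to both by stochastic intertwiners (Theorem \ref{thm:kernel}).
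\item The image of $\boxdot$ is given by three explicit conditions (Theorem \ref{thm:image}).
\item The responses of detailed balanced processes are characterized, up to the boundary of a convex cone, by inequalities arising from monotone maps (Lemma \ref{lem:symmetric} and Theorem \ref{thm:duality}).
\item For some fixed $n$, it is undecidable whether an open Markov process with $n$ terminals and rational rate constants has the response of a detailed balanced process (Theorem \ref{thm:undecidable}).
\end{enumerate}
\end{thm}

\section{Open Markov processes}\label{sec:open}

We write $\one$ for a column of ones. Inequalities between matrices are meant entrywise. A function $f\maps N\to N'$ between finite sets gives the map $f^*\maps\R^{N'}\to\R^N$ of precomposition, and its transpose $f_*$.

\begin{defn}
A \define{Markov process} on a finite set $N$ is an $N\times N$ matrix $H$, the \define{Hamiltonian}, with nonnegative off-diagonal entries and $\one\tp H=0$. An \define{open Markov process} $M\maps X\to Y$ is a cospan of finite sets $X\xrightarrow{i}N\xleftarrow{o}Y$ with a Markov process on $N$. Its \define{terminals} form the set $T=i(X)\cup o(Y)$, and its \define{internal states} form the set $I=N-T$.
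\end{defn}

For $a\ne b$, the entry $H_{ab}$ is the rate constant from $b$ to $a$. To compose $M\maps X\to Y$ with $M'\maps Y\to Z$, form the pushout $N+_YN'$, with its maps $f$ and $f'$ from $N$ and $N'$, and give it the Hamiltonian
\begin{equation}\label{eq:glue}
f_*Hf^*+f'_*H'f'^* .
\end{equation}
Isomorphism classes of open Markov processes form a dagger compact category $\Mark$. The tensor product is disjoint union, and the dagger exchanges $i$ and $o$. In \cite{BFP} a process is a graph with rates on its edges. Like \cite{BC} we keep only its Hamiltonian, which respects all these operations.

A process is \define{detailed balanced} if it is equipped with populations $q\in(0,\infty)^N$ such that $H_{ab}q_b=H_{ba}q_a$. We also write $q$ for $\diag(q)$, so this says that $Hq$ is symmetric. In the category $\DetBalMark$ the objects carry populations too, and the legs $i$ and $o$ preserve them.

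\section{Black boxing}\label{sec:black}

Suppose the internal states start empty and the terminals are held at populations $p(t)$. Solving the master equation at the internal states shows that the net flow into the terminals along edges is
\[
Dp(t)+\int_0^tK(t-t')p(t')\,dt',\qquad D=H_{TT},\quad K(t)=H_{TI}\,e^{tH_{II}}H_{IT}.
\]
We call $K$ the \define{memory kernel}. Taking Laplace transforms gives the \define{response}
\[
F(s)=H_{TT}+H_{TI}(s-H_{II})^{-1}H_{IT}.
\]
It is \define{proper}, meaning bounded as $s\to\infty$. Any proper matrix $F$ over $\R(s)$ determines $D=F(\infty)$ and a kernel $K$ whose transform is $F-D$.

One might hope to get a functor by taking all solutions of the open master equation. This fails already for identity morphisms, whose states can store population. The cure is to count the storage at a state only when the state becomes hidden.

\begin{defn}
An \define{open response} from $X$ to $Y$ is a cospan $X\to N\leftarrow Y$ with a proper $N\times N$ matrix $F$ over $\R(s)$. Its \define{reduction} is the cospan $X\to T\leftarrow Y$ with the matrix
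\[
\red F=F_{TT}+F_{TI}(s-F_{II})^{-1}F_{IT}.
\]
\end{defn}

Since $F$ is proper, $s-F_{II}$ is invertible and $\red F$ is proper. We compose open responses by formula \eqref{eq:glue}. Up to isomorphism they form a decorated cospan category, which is dagger compact \cite{Fong} and contains $\Mark$.

\begin{lem}\label{lem:reduce}
We have $\red(F'\circ F)=\red(\red F'\circ\red F)$.
\end{lem}

\begin{proof}
The matrix $s-\red F$ is the Schur complement of $s-F$ onto $T$, and Schur complements can be taken in stages. The pushout $N+_YN'$ is the disjoint union of $I$, $I'$ and $T+_YT'$. The glued matrix has diagonal blocks $F_{II}$ and $F'_{I'I'}$, and no entries between $I$ and $I'$. So eliminating $I$ and $I'$ first leaves $f_*(\red F)f^*+f'_*(\red F')f'^*$ on $T+_YT'$. Now eliminate the remaining internal states.
\end{proof}

Thus having isomorphic reductions is a congruence. It clearly respects the tensor product and the dagger. Let $\Resp$ be the quotient category, whose morphisms we identify with reduced open responses. This is an instance of Fong's decorated corelations \cite{Fong2}. Restricting the quotient functor to $\Mark$ gives:

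\begin{thm}\label{thm:functor}
The category $\Resp$ is dagger compact, and sending each open Markov process to its response is a symmetric monoidal dagger functor $\boxdot\maps\Mark\to\Resp$.
\end{thm}

When the legs of the cospans are injective, as in \cite{BC}, we can also obtain linear relations. The idea is to share the storage at a glued state equally between the two sides.

\begin{prop}
For an open response with injective legs, let $w=1-\frac12(i_*i^*+o_*o^*)$. Then
\[
\{(i^*p,\,j,\,o^*p,\,k):\ (sw-F)p=i_*j-o_*k\}
\]
is a linear relation over $\R(s)$ depending only on $\red F$, and this defines a symmetric monoidal functor. Suppose $F$ is reduced and $q\in(0,\infty)^T$. Give inputs and outputs the symplectic form $\sum_aq_a^{-1}(p_aj'_a-p'_aj_a)$ of \cite{BFP}. Then the relation is Lagrangian if and only if $Fq$ is symmetric.
\end{prop}

\begin{proof}
At internal states $w=1$ and no flow enters, so eliminating them replaces $F$ by $\red F$. For an identity morphism $w=0$ and $F=0$, so $j=k$. Under gluing, the matrices $w$ combine by \eqref{eq:glue}. So adding the equations of two pieces gives the equation of the composite. Conversely, given a solution for the composite, the equation of the first piece at $o(Y)$ defines the flow $k$, and the equation of the second piece follows by subtraction. Disjoint unions clearly go to direct sums.

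For reduced $F$ the map $(j,k)\mapsto i_*j-o_*k$ is onto, so the relation has dimension $|X|+|Y|$, half that of the ambient space. On two solutions, the output form minus the input form equals $p\cdot q^{-1}Fp'-p'\cdot q^{-1}Fp$, and here $p$ and $p'$ are arbitrary.
\end{proof}

\section{Coarse-graining}\label{sec:kernel}

Processes with the same response have the same cospan $X\to T\leftarrow Y$, so we fix it.

\begin{defn}
An \define{intertwiner} $M\to M'$ is a matrix $\sigma\maps\R^I\to\R^{I'}$ with $\sigma\ge0$, $\one\tp\sigma=\one\tp$ and $(1_T\oplus\sigma)H=H'(1_T\oplus\sigma)$.
\end{defn}

The intertwiners with entries in $\{0,1\}$ are the morphisms of \cite{BC} that fix the inputs and outputs. A general intertwiner is a random coarse-graining. The next proof follows \cite{SW}, with an added constraint to conserve population.

\begin{thm}\label{thm:kernel}
We have $\boxdot M=\boxdot M'$ if and only if there is an open Markov process $M''$ with intertwiners $M\leftarrow M''\to M'$.
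\end{thm}

\begin{proof}
Write $B=H_{IT}$, $C=H_{TI}$ and $J=H_{II}$. Two responses agree precisely when $D=D'$ and $CJ^kB=C'J'^kB'$ for all $k\ge0$. The intertwining equation says that $D=D'$, $C=C'\sigma$, $\sigma B=B'$ and $\sigma J=J'\sigma$. So intertwiners preserve responses.

Conversely, suppose the responses agree. Consider the pairs $(x,x')\in\R^I\oplus\R^{I'}$ with $\one\tp x=\one\tp x'$ and $CJ^kx=C'J'^kx'$ for all $k$. They form a subspace, which is invariant under $J\oplus J'$ because $\one\tp J=-\one\tp C$. It contains the columns of $\binom{B}{B'}$ because $\one\tp B=-\one\tp D$. Its nonnegative vectors form a polyhedral cone. Choose finitely many generators with $\one\tp x=1$, index them by a set $I''$, and make them the columns of $\binom{\sigma}{\sigma'}$.

For large $\kappa$ the matrix $\kappa+J\oplus J'$ is nonnegative, so it preserves the cone. Hence there are $P\ge0$ and $B''\ge0$ with
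\[
(\kappa+J\oplus J')\binom{\sigma}{\sigma'}=\binom{\sigma}{\sigma'}P,\qquad \binom{B}{B'}=\binom{\sigma}{\sigma'}B''.
\]
Put $J''=P-\kappa$, $C''=C\sigma=C'\sigma'$ and $D''=D$. Then $\one\tp J''=\one\tp J\sigma=-\one\tp C''$ and $\one\tp B''=\one\tp B$. So these blocks form a Hamiltonian, and $\sigma$ and $\sigma'$ are intertwiners.
\end{proof}

Randomness is needed here. Let a single terminal feed two states, each at rate $1$, which return to it at rates $1$ and $2$. Alternatively, let it feed one state at rate $2$, which either returns at rate $3/2$ or passes at rate $1/2$ to a state that returns at rate $1$. Both processes have $D=-2$ and $K=e^{-t}+2e^{-2t}$. But a $\{0,1\}$-valued intertwiner preserves the set of return time distributions of the states fed by the terminal, and these sets differ.

\section{The image of black boxing}\label{sec:image}

We use O'Cinneide's theorem \cite{OC}. It says that a probability density on $(0,\infty)$ with rational Laplace transform is the density of the absorption time of a finite Markov process if and only if it is positive on $(0,\infty)$ and its transform has a unique pole of maximal real part.

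\begin{thm}\label{thm:image}
A reduced open response $F$ lies in the image of $\boxdot$ if and only if:
\begin{enumerate}
\item the off-diagonal entries of $D$ are nonnegative;
\item each entry of $K$ is either identically zero, or is positive and integrable on $(0,\infty)$ with a transform having a unique pole of maximal real part;
\item $\one\tp F(0)\le0$.
\end{enumerate}
\end{thm}

\begin{proof}
For the response of a process, condition 1 is clear and $K\ge0$. Since $\one\tp K(t)=-\frac{d}{dt}\one\tp e^{tH_{II}}H_{IT}$, we have $\int_0^\infty\one\tp K\le\one\tp H_{IT}=-\one\tp D$. This gives integrability and condition 3.

Fix terminals $a$ and $b$. Let $J$ be the set of internal states from which $a$ can be reached without first visiting a terminal. Then $K_{ab}=H_{aJ}e^{tH_{JJ}}H_{Jb}$, the matrix $H_{JJ}$ is invertible, and the row $h=-H_{aJ}H_{JJ}^{-1}$ is positive. Conjugating by $\diag(h)$ gives a process that is surely absorbed at $a$. So $K_{ab}$ is a multiple of an absorption time density, which gives condition 2.

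Conversely, for each nonzero $K_{ab}$ take a separate absorbing process whose absorption time density is proportional to $K_{ab}$. Feed its initial distribution from $b$ at total rate $\int_0^\infty K_{ab}$, and let it be absorbed into $a$. For $a\ne b$ add an edge from $b$ to $a$ of rate $D_{ab}$. Finally add an internal state with no exits, fed by each $b$ at rate $-(\one\tp F(0))_b$. Conservation forces $H_{bb}=D_{bb}$, so this process has response $F$.
\end{proof}

\section{Detailed balance}\label{sec:balance}

\begin{defn}
A \define{symmetric realization} of a matrix-valued function $K(t)$ is an expression $K(t)=B\tp e^{-tA}B$, where $B\ge0$ and $A$ is a symmetric matrix, of any finite size, with off-diagonal entries $\le0$.
\end{defn}

Here $e^{-tA}\ge0$ for $t\ge0$. If $\Pi_\lambda$ are the spectral projections of $A$, the coefficient of $e^{-\lambda t}$ in $K$ is the positive semidefinite matrix $(\Pi_\lambda B)\tp\Pi_\lambda B$. We may split $A$ into irreducible blocks and discard those on which $B$ vanishes. By the Perron--Frobenius theorem, the least eigenvalue of each remaining block is simple, with a positive eigenvector. This eigenvalue therefore occurs as an exponent in $K$.

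\begin{lem}\label{lem:symmetric}
A reduced open response $F$ comes from a detailed balanced process with terminal populations $q$ if and only if $Dq$ is symmetric with nonnegative off-diagonal entries, $K(t)\to0$ as $t\to\infty$, $\one\tp F(0)=0$, and $K(t)q$ has a symmetric realization.
\end{lem}

\begin{proof}
Given a detailed balanced process, let $q_I$ be its internal populations and put $h=\sqrt{q_I}$. Set
\begin{equation}\label{eq:dictionary}
A=-\diag(h)^{-1}H_{II}\diag(h),\qquad B=\diag(h)^{-1}H_{IT}\,q .
\end{equation}
Then $A$ is symmetric, $H_{TI}=B\tp\diag(h)^{-1}$, and $Kq=B\tp e^{-tA}B$. Conservation at the internal states says $Ah=B\one$. Pairing this with the positive eigenvector of each block shows that $A$ is positive definite once we discard the blocks where $B$ vanishes. So $K\to0$, and
\[
\one\tp F(0)q=\one\tp Dq+h\tp B=\one\tp(H_{TT}+0)q+\one\tp H_{IT}\,q=0.
\]

Conversely, take a symmetric realization and discard the same blocks. Since $K\to0$, the matrix $A$ is positive definite, and $h=A^{-1}B\one$ is positive. Define $H_{II}$ and $H_{IT}$ by \eqref{eq:dictionary}, and put $H_{TI}=B\tp\diag(h)^{-1}$, $H_{TT}=D$ and $q_I=h^2$. The same equations show that $H$ is a detailed balanced Hamiltonian with response $F$.
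\end{proof}

The discarded blocks are disconnected from everything else. So in a steady state, the terminal populations $p$, inflows $j$ and outflows $k$ obey exactly the relation $F(0)p+i_*j-o_*k=0$. Up to the sign convention for flows, this is $\square(M)$, which explains the dashed arrow in Section \ref{sec:overview}.

In steady state there is nothing more to detailed balance than symmetry. If a process has $\one\tp F(0)=0$ and $F(0)q$ symmetric, then $F(0)$ is itself a detailed balanced Hamiltonian on $T$. For time-dependent behavior, the natural guess is that $Kq$ should also be a sum of decaying exponentials with positive semidefinite coefficients, as for the `relaxation systems' of Willems \cite{Willems}. This is not enough.

\begin{prop}\label{prop:example}
The kernel
\[
K(t)=\begin{pmatrix}1&1\\1&1\end{pmatrix}e^{-t}+\begin{pmatrix}3&-3\\-3&3\end{pmatrix}e^{-2t}+\begin{pmatrix}3&3\\3&3\end{pmatrix}e^{-3t}
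\]
comes from an open Markov process, but has no symmetric realization.
\end{prop}

\begin{proof}
Since $1-3x+3x^2>0$ for all $x$, Theorem \ref{thm:image} applies, with $D$ diagonal and chosen so that $\one\tp F(0)=0$.

In a symmetric realization the two columns of $B$ would be $h\pm y+z$, where $Ah=h$, $Ay=2y$, $Az=3z$, $h\cdot h=1$ and $y\cdot y=3$. Thus $h+z\ge|y|$, taking absolute values entrywise. Also $h=\lim_{t\to\infty}e^te^{-tA}(h+z)\ge0$. The signs of the off-diagonal entries of $A$ give $A|y|\le2|y|$. Pairing this with $h+z$ yields $z\cdot|y|\le h\cdot|y|$. Hence
\[
3=y\cdot y\le(h+z)\cdot|y|\le2h\cdot|y|\le2h\cdot(h+z)=2.\qedhere
\]
\end{proof}

The use of $|y|$ here resembles the proof of the sharp Khinchin inequality by Lata\l a and Oleszkiewicz \cite{LO}. We next find all the linear inequalities that detailed balance imposes.

\section{Geometrical aspects}\label{sec:geometry}

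Fix $0<\lambda_1<\dots<\lambda_m$. Let $\mathcal R$ be the set of tuples $(R_1,\dots,R_m)$ of symmetric $T\times T$ matrices such that $\sum_kR_ke^{-\lambda_kt}$ has a symmetric realization. Taking direct sums and rescaling $B$ shows that $\mathcal R$ is a convex cone.

Given $1\le k\le m$ and $c\in(0,\infty)^T$, let $Z$ be the Euclidean space of tuples $z=(z_{k+1},\dots,z_m)$ of vectors in $\R^T$. Define $\Gamma\maps Z\to Z$ by $(\Gamma z)_j=(\lambda_j-\lambda_k)z_j$, and let
\[
\Omega=\Big\{z\in Z:\ c+\sum_{j>k}(e^{-t\Gamma}z)_j>0\ \text{ for all }t\ge0\Big\}.
\]
This is an open convex set containing $0$, and it is preserved by $e^{-t\Gamma}$ for $t\ge0$. A map $u\maps\Omega\to Z$ is \define{monotone} if $(u(z)-u(z'))\cdot(z-z')\ge0$ for all $z,z'\in\Omega$.

\begin{defn}
A tuple $Q=(Q_1,\dots,Q_m)$ of symmetric matrices is \define{admissible} if for every $k$ and $c$ there is a monotone map $u\maps\Omega\to Z$ with
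\[
\Gamma z\cdot u(z)\le\varphi(z):=c\cdot Q_kc+\sum_{j>k}z_j\cdot Q_jz_j\qquad\text{for all }z\in\Omega.
\]
\end{defn}

\begin{thm}\label{thm:duality}
A tuple $Q$ is admissible if and only if $\sum_k\tr(Q_kR_k)\ge0$ for all $R\in\mathcal R$. Thus a tuple $R$ lies in the closure of $\mathcal R$ if and only if it obeys this inequality for every admissible $Q$. It lies in $\mathcal R$ itself if the inequality is strict for every nonzero admissible $Q$.
\end{thm}

\begin{proof}
The last two claims follow from the first, by the bipolar theorem and the fact that a convex set contains the interior of its closure.

Define a \define{web} to be a finite family of points $z^a\in Z$, with masses $\mu_a>0$ and conductances $g_{ab}=g_{ba}\ge0$, such that $\sum_bg_{ab}(z^a-z^b)=\mu_a\Gamma z^a$. This condition says that for all vectors $u^a$,
\begin{equation}\label{eq:work}
\sum_a\mu_a\,\Gamma z^a\cdot u^a=\sum_{a<b}g_{ab}\,(u^a-u^b)\cdot(z^a-z^b).
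\end{equation}
For finitely many points, the duality between webs and monotone maps is known from the theory of cables under tension \cite{BMMS}. Here the points are not given in advance.

Suppose $Q$ is admissible. Take an irreducible block of a symmetric realization, with least eigenvalue $\lambda_k$ and positive unit eigenvector $h$. Put $c=B\tp h\ge0$, $\mu_a=h_a^2$ and $g_{ab}=-A_{ab}h_ah_b$ for $a\ne b$. Let $z^a_j$ be row $a$ of $\Pi_{\lambda_j}B$, divided by $h_a$. This is a web, and the block contributes $\sum_a\mu_a\varphi(z^a)$ to $\sum_j\tr(Q_jR_j)$. Since $e^{-tA}B\ge0$, the points lie in $\Omega$ once we replace $c$ by $c+\delta\one$ with $\delta>0$. After this replacement, \eqref{eq:work} and admissibility give $\sum_a\mu_a\varphi(z^a)\ge0$. Now let $\delta\to0$.

Conversely, suppose $Q$ is nonnegative on $\mathcal R$, and fix $k$ and $c$. Any web in $\Omega$ gives a symmetric realization. Namely, let $\Delta$ be the graph Laplacian of $g$, let $A=\lambda_k+\mu^{-1/2}\Delta\mu^{-1/2}$, and let row $a$ of $B$ be $\sqrt{\mu_a}(c+\sum_jz_j^a)$. It follows that $\sum_a\mu_a\varphi(z^a)\ge0$. This persists if we allow some masses to vanish. Indeed, a massless point $a$ can be removed by adding $g_{ab}g_{ab'}/\sum_dg_{ad}$ to each $g_{bb'}$, or simply deleted if it is isolated.

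By Farkas' lemma, every finite set $S\subset\Omega$ therefore carries a \define{solution}: a monotone map $u\maps S\to Z$ with $\Gamma z\cdot u(z)\le\varphi(z)$. If $k=m$ we are done. Otherwise we need bounds that let us pass to the limit.

Let $S_0=\{\pm\delta\}^d\subset\Omega$ be the vertices of a small cube, where $d=\dim Z$. Let $\gamma_i$ be the diagonal entries of $\Gamma$, and take $0<\gamma<\min_i\gamma_i$. Give each vertex mass $1$ and each pair conductance $\gamma/2^d$, and add $(\gamma_i-\gamma)/2$ along the edges of the cube in direction $i$. This is a web. For a solution on $S_0$, equation \eqref{eq:work} shows that the nonnegative numbers $\varphi(z^a)-\Gamma z^a\cdot u^a$ and $g_{ab}(u^a-u^b)\cdot(z^a-z^b)$ sum to the constant $\sum_a\varphi(z^a)$. So the linear map
\[
\Theta\maps u|_{S_0}\mapsto\big(\Gamma z^a\cdot u^a,\ (u^a-u^b)\cdot(z^a-z^b)\big)_{a,b}
\]
is bounded on solutions.

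An element of $\ker\Theta$ preserves all distances to first order, so it has the form $Jz+v$ with $J$ antisymmetric. The polynomial $\Gamma z\cdot(Jz+v)$ is affine in each coordinate and vanishes on $S_0$, so it vanishes identically. Thus adding $Jz+v$ preserves solutions on any $S\supseteq S_0$. We may therefore \define{normalize} solutions so that $u|_{S_0}$ is orthogonal to $\ker\Theta$. Then $u|_{S_0}$ is uniformly bounded.

Call $z\in\Omega$ \define{controlled} if $u(z)$ is uniformly bounded over all normalized solutions on all sufficiently large finite sets. Suppose $z\in\Omega$, $\tau\ge0$, and $z-\tau\Gamma z$ is interior to the convex hull of finitely many controlled points $w^i$. Monotonicity gives $u(z)\cdot(w^i-z)\le u(w^i)\cdot(w^i-z)$. So $u(z)\cdot(w-z)$ is bounded above for $w$ in this hull. Take $w=z-\tau\Gamma z+v$, where $v$ is any sufficiently short vector. Since $\Gamma z\cdot u(z)\le\varphi(z)$, we get an upper bound on $u(z)\cdot v$. Hence $z$ is controlled.

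Let $\Omega'$ be the interior of the set of controlled points. We have shown that $0\in\Omega'$, and that $z\in\Omega'$ whenever $z\in\Omega$ and $(1-\tau\Gamma)z\in\Omega'$. For any $z\in\Omega$, the orbit $\{e^{-t\Gamma}z\}_{t\ge0}$ has compact closure in $\Omega$. For small $\tau>0$ the points $(1-\tau\Gamma)^nz$ follow this orbit uniformly in $n$, so they stay in $\Omega$ and tend to $0$. Downward induction on $n$ gives $z\in\Omega'$.

Every point is thus controlled. Take a pointwise limit of normalized solutions along an ultrafilter refining the directed set of finite subsets of $\Omega$. This is the required map $u$.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

One would like to replace the infinite family of inequalities in Theorem \ref{thm:duality} by a finite test. This is impossible.

\begin{thm}\label{thm:undecidable}
There is an integer $n$ for which no algorithm decides, given an open Markov process with $n$ terminals and rational rate constants, whether its response is that of a detailed balanced process.
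\end{thm}

We reduce from Post's correspondence problem. Let $(x_1,y_1),\dots,(x_r,y_r)$ be pairs of nonempty words over $\{1,2\}$, and let $(x_0,y_0)$ be a starting pair with $x_0\ne y_0$. For a possibly empty sequence $w=j_1\cdots j_k$ of indices in $\{1,\dots,r\}$, put $x(w)=x_0x_{j_1}\cdots x_{j_k}$ and $y(w)=y_0y_{j_1}\cdots y_{j_k}$. Two words are \define{comparable} if one is a prefix of the other. We say the starting pair
\begin{itemize}
\item \define{succeeds} if $x(w)=y(w)$ for some $w$;
\item \define{dies out} if it does not succeed, and $x(w)$ and $y(w)$ are comparable for only finitely many $w$.
\end{itemize}
By Lemma \ref{lem:post} we can fix the $r$ pairs so that no algorithm tells these two cases apart.

From the starting pair we shall build a kernel $K$. Any symmetric realization of $K$ is forced to contain a certain hidden state, and hence to carry out the computation starting from it. Success then violates positivity. If instead the computation dies out, it fits on a finite tree of states of very small weight, which we can attach to a fixed `reservoir' without changing $K$.

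\subsection*{The kernel}

We choose three rational constants in order: a small $\eta>0$, a large $\beta$, and a small $\epsilon>0$. The symbol $\approx$ denotes an error that these choices make as small as we please, \emph{uniformly in the starting pair}. We take $\epsilon=2\ell/(\ell^2+3)$ for a large integer $\ell$, so that $\sqrt{1-3\epsilon^2}$ is rational. Put $R=4/\eta^2$.

For a word $x$ with letters $x^1,x^2,\dots$, let $\val x=\sum_ix^i\beta^{1-i}$. Define
\[
\alpha(x,y)=\begin{pmatrix}\val x-\val y\\ \eta^{-1}\beta^{-|x|}\\ \eta^{-1}\beta^{-|y|}\end{pmatrix},\qquad
t_j=\begin{pmatrix}1&\eta\val x_j&-\eta\val y_j\\0&\beta^{-|x_j|}&0\\0&0&\beta^{-|y_j|}\end{pmatrix},
\]
so that $t_j\,\alpha(x,y)=\alpha(xx_j,yy_j)$. Let $L_j=t_j\otimes t_j$. It acts on $\R^9$, whose standard basis we call $e=e_0,e_1,\dots,e_8$. Row $0$ of $L_j$ is $e\tp+O(\eta)$, and the other rows are $O(1/\beta)$.

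Let $v_\emptyset$ be $\alpha(x_0,y_0)^{\otimes2}$, scaled so that its $0$th coordinate is $1$, and let $v_{wj}=L_jv_w$. Then $v_w$ is a positive multiple of $\alpha(x(w),y(w))^{\otimes2}$. Write
\[
C(\rho)=\{v\in\R^9:\ |v_i|\le\rho\,v_0\text{ for }1\le i\le8\}.
\]
If distinct words $x$ and $y$ have a longest common prefix of length $p$, then $|\val x-\val y|\ge\beta^{-p}/2$. Both words have length at least $p$, and at least $p+1$ if they are incomparable. Taking $\beta\ge2/\eta^2$, we obtain
\begin{equation}\label{eq:cases}
\begin{array}{ll}
v_w\notin C(R)&\text{if }x(w)=y(w),\\
v_w\in C(R)&\text{if }x(w)\ne y(w),\\
v_w\in C(\eta)&\text{if $x(w)$ and $y(w)$ are incomparable.}
\end{array}
\end{equation}

We use a set of \define{types}: the \define{ordinary} types $(j,i)\in\{1,\dots,r\}\times\mathbb Z/3$, and one special type $S$. For ordinary $\tau$ let $V_\tau=\R^9$ and $e_\tau=e$. Let $V_S=\R^3$, with standard basis $\delta_1,\delta_2,\delta_3$, and put
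\[
e_S=(1,1,2),\qquad\gamma=(1,1,-1),\qquad\text{so that } e_S\cdot\gamma=0.
\]
Give sequences the types $\tau(\emptyset)=(1,0)$ and $\tau(wj)=(j,|w|+1)$. Define a symmetric operator $L$ on $V=\bigoplus_\tau V_\tau$ by the blocks
\[
L_{(k,i+1),(j,i)}=L_k,\qquad L_{\tau(\emptyset),S}=e\,e_S\tp-\beta^{-1}v_\emptyset\,\delta_3\tp
\]
and their transposes, with $L_{\tau\sigma}=e_\tau e_\sigma\tp$ for all other pairs of types. Note that $L_{\tau\sigma}\approx e_\tau e_\sigma\tp$ in every case, and that
\begin{equation}\label{eq:start}
L_{\tau(\emptyset),S}\,\gamma=\beta^{-1}v_\emptyset .
\end{equation}

Next we choose a vector in $V$ for each terminal. In each ordinary $V_\tau$ take the sixteen vectors $Re\pm e_i$. In $V_S$ take $\xi_i=W^{-1}\zeta_i$, where $W=(1-\epsilon^2\gamma\gamma\tp)^{1/2}$ is a rational matrix and
\[
\zeta_1=(1,0,0),\quad\zeta_2=(0,1,0),\quad\zeta_3=(0,1,1),\quad\zeta_4=(1,0,1).
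\]
We have
\[
\xi_i\cdot\xi_k=\zeta_i\cdot\zeta_k+\frac{\epsilon^2}{1-3\epsilon^2}(\gamma\cdot\zeta_i)(\gamma\cdot\zeta_k),\qquad
\gamma\cdot\xi_i=\frac{\gamma\cdot\zeta_i}{\sqrt{1-3\epsilon^2}}.
\]
In particular
\begin{equation}\label{eq:square}
\xi_1\cdot\xi_3=\xi_2\cdot\xi_4=0<\xi_1\cdot\xi_2,\qquad\gamma\cdot\xi_3=\gamma\cdot\xi_4=0<\gamma\cdot\xi_1=\gamma\cdot\xi_2 .
\end{equation}
These $n=48r+4$ \define{terminal vectors} span $V$ and have nonnegative inner products with each other. Let $\Xi$ be the matrix with these columns, and put
\[
K(t)=e^{-\kappa t}\,\Xi\tp e^{tL}\,\Xi .
\]
The constant $\kappa$ is chosen in the next lemma.

We shall also need the rational polyhedral cones
\[
\mathcal N_\tau=\{c(e_\tau+z):\ c\ge0,\ \|z\|_\infty\le\tfrac1{10}\}\subset V_\tau .
\]
Each terminal vector of type $\tau$ has positive inner product with every nonzero element of $\mathcal N_\tau$.

\begin{lem}\label{lem:markov}
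From the starting pair we can compute an integer $\kappa$, and an open Markov process with rational rate constants, whose memory kernel is $K$. It has diagonal $D$ and $\one\tp F(0)=0$. All entries of $K(t)$ are positive for $t>0$ and tend to $0$.
\end{lem}

\begin{proof}
Let the columns of $\Psi$ be the terminal vectors together with rational generators of all the cones $\mathcal N_\tau$. A column $\psi$ of type $\sigma$ has $e_\sigma\cdot\psi\ge c\|\psi\|$ for an absolute constant $c>0$. Since $L_{\tau\sigma}\approx e_\tau e_\sigma\tp$, each component of $L\psi$ is a nonzero element of the corresponding $\mathcal N_\tau$. So we can compute rational matrices $P',B'\ge0$ with $L\Psi=\Psi P'$ and $\Xi=\Psi B'$. The matrix $C'=\Xi\tp\Psi$ is nonnegative with no zero column, and $K(t)=C'e^{t(P'-\kappa)}B'$. All entries of $C'P'B'=\Xi\tp L\Xi$ are positive, so $K(t)>0$ for $t>0$.

Choose $\kappa$ greater than the spectral radius of $P'$. Then $K\to0$, and the row $h=\one\tp C'(\kappa-P')^{-1}$ is positive. Put
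\[
H_{II}=\diag(h)(P'-\kappa)\diag(h)^{-1},\quad H_{TI}=C'\diag(h)^{-1},\quad H_{IT}=\diag(h)B',
\]
and $H_{TT}=-\diag(\one\tp H_{IT})$. This is a Hamiltonian with kernel $K$. Since $H_{II}$ is invertible, $\one\tp F(0)=\one\tp H_{TT}+\one\tp H_{IT}=0$. Take all the terminals to be inputs.
\end{proof}

\subsection*{Success prevents detailed balance}

\begin{lem}\label{lem:no}
If the starting pair succeeds, $K$ has no symmetric realization.
\end{lem}

\begin{proof}
Suppose $K=B\tp e^{-tA}B$ is one, and put $P=\kappa-A$. Its off-diagonal entries are nonnegative, and $B\tp P^kB=\Xi\tp L^k\Xi$ for all $k\ge0$. The case $k=0$ gives an isometry $\Phi$, defined on $V$, with $\Phi\Xi=B$. The cases $k=1,2$ give $(P\Phi-\Phi L)\tp(P\Phi-\Phi L)=0$. So the rows $\phi_a\in V$ of $\Phi$ obey
\begin{equation}\label{eq:rows}
L\phi_a=\sum_bP_{ab}\,\phi_b .
\end{equation}

Orthogonal terminal vectors give orthogonal nonnegative columns of $B$, and such columns have disjoint supports. Hence each $\phi_a$ lies in a single summand $V_\tau$. Let $\mathcal C_\tau$ be the convex cone generated by the rows lying in $V_\tau$. For ordinary $\tau$, the condition $B\ge0$ says that $\mathcal C_\tau\subseteq C(R)$. By \eqref{eq:rows}, we have $L_{\tau\sigma}\mathcal C_\sigma\subseteq\mathcal C_\tau$ whenever $\tau\ne\sigma$.

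Since $\xi_1\cdot\xi_2>0$, some row $\phi_a$ has positive inner product with both $\xi_1$ and $\xi_2$. By \eqref{eq:square} and disjointness of supports, it is orthogonal to $\xi_3$ and $\xi_4$. It is therefore a positive multiple of $\gamma$. Now \eqref{eq:start} gives $v_\emptyset\in\mathcal C_{\tau(\emptyset)}$. By induction $v_w\in\mathcal C_{\tau(w)}\subseteq C(R)$ for every $w$. By \eqref{eq:cases}, the starting pair does not succeed.
\end{proof}

\subsection*{Dying out permits detailed balance}

\begin{lem}\label{lem:yes}
If the starting pair dies out, $K$ has a symmetric realization.
\end{lem}

\begin{proof}
It suffices to find a symmetric matrix $P\ge0$ and a matrix $\Phi$ with
\begin{equation}\label{eq:goal}
\Phi\tp\Phi=1,\qquad P\Phi=\Phi L,\qquad\Phi\Xi\ge0,
\end{equation}
since we can then take $A=\kappa-P$ and $B=\Phi\Xi$.

\emph{The tree.} By \eqref{eq:cases} every $v_w$ lies in $C(R)$. Let $n_w$ be $v_w$ scaled to have $0$th coordinate $1$. Let $\mathcal T$ be the set of sequences none of whose nonempty prefixes $w$ has $v_w\in C(\eta)$. It contains $\emptyset$, and it is finite by \eqref{eq:cases}.

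For $wj\in\mathcal T$, write $L_jn_w=\rho_{wj}n_{wj}$ with $\rho_{wj}>0$. Coordinates $1$ to $8$ of the left side are $O(R/\beta)$, while one of these coordinates of $n_{wj}$ exceeds $\eta$ in absolute value. Thus
\begin{equation}\label{eq:rho}
\rho_{wj}=O\big(R/(\eta\beta)\big).
\end{equation}

Put $\theta=1/(2r)$. We take one state for each $w\in\mathcal T$ and one further state $*$, with the vectors
\[
g_w=\epsilon\,\theta^{|w|}n_w\in V_{\tau(w)},\qquad g_*=\epsilon\gamma\in V_S .
\]
Let $G$ be the matrix with these rows. Let $P_0$ be the symmetric matrix with entry $1/\beta$ between $*$ and $\emptyset$, entry $\rho_{wj}/\theta$ between $w$ and $wj$, and zeros elsewhere. Let $Y=GL-P_0G$.

We claim that in every row of $Y$, the component of each type $\tau$ lies in $\mathcal N_\tau$. Row $*$ vanishes, by \eqref{eq:start} and $e_S\cdot\gamma=0$. Consider row $w$, where $\tau(w)=(j,i)$, and divide it by $\epsilon\theta^{|w|}$. Its components are as follows.
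\begin{itemize}
\item In type $(k,i+1)$ we get $0$ if $wk\in\mathcal T$. Otherwise we get $L_kn_w$, which lies in $C(\eta)$.
\item In type $(k,i-1)$ we get $L_j\tp n_w=e+O(\eta)+O(R/\beta)$. If $w$ has a parent $w'$ of this type, we must subtract $\rho_w\theta^{-2}n_{w'}$, which is $\approx0$ by \eqref{eq:rho}.
\item In type $(k,i)$ we get $e$.
\item In type $S$ we get $e_S+O(R^2/\beta)$. This includes the term $-\gamma/\beta$ present when $w=\emptyset$.
\end{itemize}
This proves the claim. It also shows that row $w$ of $Y$, like row $w$ of $G$, is $O(R\epsilon\theta^{|w|})$. Since $\sum_w\theta^{2|w|}\le2$, both $G$ and $Y$ have norm $O(R\epsilon)$, \emph{however large the tree is}.

\emph{The reservoir.} Let $U_0$ have as rows the sixteen vectors $\frac14(e\pm\sqrt8\,e_i)$ in each ordinary $V_\tau$, together with $\delta_1,\delta_2,\delta_3$ in $V_S$. Then $U_0\tp U_0=1$. The matrix $\Sigma=(1-G\tp G)^{1/2}\approx1$ preserves each $V_\tau$, and equals $W$ on $V_S$. Put
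\[
U=U_0\Sigma,\qquad\tilde U=U_0\Sigma^{-1},\qquad\Phi=\binom GU .
\]
Then $\tilde U\tp U=1$ and $\Phi\tp\Phi=1$. The rows of $\Phi$ of ordinary type lie in $C(R)$. Those of type $S$ have nonnegative inner product with each $\xi_i$, by \eqref{eq:square} and $W\xi_i=\zeta_i$. So $\Phi\Xi\ge0$.

Each row of $U_0$ of type $\tau$ has inner product at least $1/8$ with all the vectors $e_\tau+z$ defining $\mathcal N_\tau$. Since $\tilde U\approx U_0$, the claim above gives
\[
P_1:=Y\tilde U\tp\ge0,\qquad P_0G+P_1U=GL .
\]
It remains to find a symmetric $P_2\ge0$ with $P_2U=E$, where $E=UL-P_1\tp G$. The matrix
\[
U\tp E=(1-G\tp G)L-Y\tp G=L-G\tp GL-LG\tp G+G\tp P_0G
\]
is symmetric. Hence
\[
P_2=E\tilde U\tp+\tilde UE\tp-\tilde U(U\tp E)\tilde U\tp
\]
is symmetric and obeys $P_2U=E$. As $E\approx U_0L$, we have $P_2\approx U_0LU_0\tp$. The entry of this last matrix for rows $b\in V_\tau$ and $b'\in V_\sigma$ of $U_0$ is $\approx(b\cdot e_\tau)(b'\cdot e_\sigma)\ge1/16$. So $P_2\ge0$, and
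\[
P=\begin{pmatrix}P_0&P_1\\P_1\tp&P_2\end{pmatrix}
\]
satisfies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
The constants $\eta,\beta,\epsilon$ do not depend on the starting pair, so we fix them once and for all. Given a starting pair, compute the process of Lemma \ref{lem:markov}. Since $K(t)$ is symmetric with positive entries, $K(t)q$ is symmetric only when $q$ is constant. So by Lemma \ref{lem:symmetric}, this process has the response of a detailed balanced process if and only if $K$ has a symmetric realization. By Lemmas \ref{lem:no} and \ref{lem:yes}, an algorithm deciding this would distinguish success from dying out, contradicting Lemma \ref{lem:post}.
\end{proof}

\begin{cor}
Among processes with $n$ terminals and rational rate constants that have the response of a detailed balanced process, the least number of states of such a detailed balanced process has no computable upper bound.
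\end{cor}

\begin{proof}
For a given number of states, the existence of such a process is a first-order statement about real numbers. This is decidable by Tarski's theorem, so a computable bound would contradict Theorem \ref{thm:undecidable}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Black boxing remains compositional when time is kept, but the meaning of detailed balance changes sharply:

\begin{center}
\begin{tabular}{|c|c|c|}\hline
&\bf Steady states&\bf Time-dependent behavior\\ \hline
Data at the terminals&$F(0)$&$F(s)$\\ \hline
Circuit elements&Resistors&Resistors, grounded capacitors\\ \hline
Symmetry of $Fq$&Gives detailed balance&Only a necessary condition\\ \hline
Test for detailed balance&Linear algebra&Undecidable\\ \hline
\end{tabular}
\end{center}

\noindent
Under the analogy in the introduction, $(s-F(s))q$ is the admittance matrix of the circuit. So it is also undecidable whether a rational matrix is the admittance of a circuit of resistors in which every node has a capacitor to ground.

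Several questions remain. Theorem \ref{thm:duality} does not say which boundary points of $\mathcal R$ belong to $\mathcal R$. The number of terminals in Theorem \ref{thm:undecidable} is large, and we do not know whether the problem is decidable for two. Nor do we know whether undecidability persists for circuits in which capacitors may join arbitrary nodes.

\appendix
\section{Post's correspondence problem}\label{sec:post}

The following is a standard consequence of the usual proof that Post's problem is undecidable.

\begin{lem}\label{lem:post}
There is a fixed list of pairs of nonempty words over $\{1,2\}$ for which no algorithm answers `yes' on every starting pair that succeeds and `no' on every starting pair that dies out.
\end{lem}

\begin{proof}
Fix a deterministic Turing machine that, on input $k$, runs the $k$th program on $k$. It accepts if the result is $0$, and rejects if there is any other result. By diagonalization, no computable set contains all the accepted inputs and none of the rejected ones.

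Apply the reduction to the modified correspondence problem in \cite[Section 5.2]{Sipser}. The starting pair is $(\#,\#c\#)$, where $c$ is the initial configuration. The other pairs depend only on the machine. They copy a tape symbol, copy the separator $\#$ with or without an extra blank, perform a transition, or erase the tape around the accepting state. If the machine accepts, the starting pair succeeds.

Suppose it rejects. Whenever $x(w)$ and $y(w)$ are comparable, both spell initial segments of the computation history, up to padding by blanks, and $y(w)$ has one more separator than $x(w)$. Each further separator advances the computation by one step and adds at most one blank. No pair lets $x(w)$ pass the rejecting state. So the comparable pairs are unequal and have bounded length, and the starting pair dies out.

Finally, encode the letters by blocks of equal length over $\{1,2\}$. This preserves both equality and comparability.
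\end{proof}

\end{document}
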